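\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\dege}{d}
\newcommand{\LL}{\mathbb{L}}

\title{A short proof of Hadwiger's conjecture for $\ell$-link graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of the $\ell$-link graph $\LL_\ell(G)$ are the non-backtracking
walks of length $\ell$ in a graph $G$, taken up to reversal. Jia and Wood
verified Hadwiger's conjecture for $\LL_\ell(G)$ in five cases, with the help of
the four-colour theorem. For $\ell\geqslant2$ we replace these cases by one
elementary argument, valid for every $G$: the graph $\LL_\ell(G)$ is
$\max\{4,\chi(G)\}$-colourable and, if it has an edge, it has a complete minor
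on $\chi(G)$ vertices. Together with the theorem of Reed and Seymour on line
graphs, this gives the conjecture for all $\ell$-link graphs with
$\ell\geqslant1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Link graphs were introduced by Jia and Wood \cite{JW}, and are the subject of
Jia's thesis \cite{Jia}. An \emph{$\ell$-link} of a graph $G$ is a walk of
length $\ell$ that never uses the same edge twice in a row, considered up to
reversal. The $\ell$-links are the vertices of the \emph{$\ell$-link graph}
$\LL_\ell(G)$, and each $(\ell+1)$-link joins its first and last segments of
length $\ell$. Thus $\LL_0(G)=G$, and $\LL_1(G)$ is the line graph of $G$ up to
parallel edges. When $G$ has girth greater than $\ell\geqslant2$, the
construction gives the path graphs of Broersma and Hoede \cite{BH}.

This paper gives a short proof of the main result of \cite{Jia,JW}, on
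Hadwiger's conjecture for link graphs, and removes its hypotheses for
$\ell\geqslant2$. The method is to compare both the chromatic number and the
Hadwiger number of $\LL_\ell(G)$ with the chromatic number $\chi(G)$. Graphs here
are finite and have no loops, but may have parallel edges.

\subsection{Graph colouring}
Write $\chi_\ell(G):=\chi(\LL_\ell(G))$. The bounds of Jia and Wood
\cite[Theorem 1.1]{JW} depend on $\chi(G)$ when $\ell$ is even. When $\ell$ is
odd they depend on the edge-chromatic number $\chi'(G)$ or the maximum degree
$\Delta(G)$, which can be large even for a tree. We show that $\chi(G)$ serves
for both parities.

\begin{thm}\label{thm_colour}
Let $G$ be a graph, and $t:=\max\{4,\chi(G)\}$.
\begin{itemize}
\item[\bf (1)] If $\ell\geqslant2$ is even, then $\chi_\ell(G)\leqslant t-1$.
\item[\bf (2)] If $\ell\geqslant3$ is odd, then $\chi_\ell(G)\leqslant t$.
\end{itemize}
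\end{thm}

Part (1) is contained in the bounds of \cite{JW}. The new step is to deduce (2)
from it by passing from $\ell-1$ to $\ell$.

\subsection{Graph minors}
The \emph{Hadwiger number} $\eta(G)$ is the order of a largest complete minor of
$G$. The \emph{degeneracy} $\dege(G)$ is the largest minimum degree of a subgraph
of $G$.

\begin{thm}\label{thm_minor}
If $\ell\geqslant1$ and $\LL_\ell(G)$ has an edge, then
\[
\eta(\LL_\ell(G))\geqslant\max\{\chi(G),\eta(G),\dege(G)\}.
\]
\end{thm}

Only the term $\chi(G)$ is needed below. The other two terms form
\cite[Theorem 1.3]{JW}, and are included since they take only a few more lines.

Hadwiger \cite{Hadwiger} conjectured that every graph $H$ satisfies
$\eta(H)\geqslant\chi(H)$. A recent preprint \cite{OpenAI} presents
counterexamples to the general statement. The inequality is known to hold in each
of the following situations:
\begin{itemize}
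\item[\bf (A)] $\chi(H)\leqslant4$, by elementary arguments of Hadwiger
\cite{Hadwiger} and Dirac \cite{Dirac} (see \cite[Section 7.3]{Diestel});
\item[\bf (B)] $H$ is the line graph of a multigraph, by Reed and Seymour
\cite{RS};
\item[\bf (C)] $\chi(H)\leqslant6$, by Robertson, Seymour and Thomas \cite{RST},
using the four-colour theorem.
\end{itemize}
Theorems \ref{thm_colour} and \ref{thm_minor}, together with (A), give our main
result.

\begin{thm}\label{thm_main}
For every graph $G$ and every $\ell\geqslant2$, we have
$\eta(\LL_\ell(G))\geqslant\chi(\LL_\ell(G))$.
\end{thm}

The theorem of Jia and Wood (\cite{Jia} and \cite[Theorem 1.5]{JW}) follows.

\begin{coro}\label{coro_JW}
The inequality $\eta(\LL_\ell(G))\geqslant\chi(\LL_\ell(G))$ holds for every $G$
if $\ell\geqslant1$, and for $\Delta(G)\leqslant5$ if $\ell=0$. In particular, it
holds under each of these conditions:
\begin{itemize}
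\item[\bf (1)] $G$ is biconnected and $\ell\geqslant1$;
\item[\bf (2)] $\ell$ is even and positive;
\item[\bf (3)] $\dege(G)\geqslant3$ and
$\ell>2\log_{1.5}\frac{\Delta(G)-2}{\dege(G)-2}+3$;
\item[\bf (4)] $\Delta(G)\geqslant3$ and $\ell>2\log_{1.5}(\Delta(G)-2)-3.83$;
\item[\bf (5)] $\Delta(G)\leqslant5$.
\end{itemize}
\end{coro}

For $\ell=1$ this corollary is exactly (B), and for $\ell=0$ it is an instance of
(C). Both results are quoted in \cite{Jia,JW} too, and we offer no new proof for
these two values.

For $\ell\geqslant2$, the proof in \cite{Jia,JW} uses (C), Shannon's
edge-colouring theorem \cite{Shannon}, and a theorem of Juvan, Mohar and Thomas
\cite{JMT} on edge-colouring series-parallel graphs, with separate arguments for
(1), (2) and (3)--(5). The proof of Theorem \ref{thm_main} quotes nothing but
(A). Everything that it shares with \cite{Jia,JW} is proved in full and credited
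where it occurs.

\section{Definitions and terminology}

Our notation follows \cite{JW}. Let $[t]:=\{1,\ldots,t\}$. An \emph{$\ell$-arc}
of $G$ is a walk $\vec L=(v_0,e_1,v_1,\ldots,e_\ell,v_\ell)$ with
$e_i\neq e_{i+1}$ for $1\leqslant i<\ell$. Its reverse is $-\vec L$, and the
corresponding $\ell$-link is $L=[\vec L]:=\{\vec L,-\vec L\}$. We call $\vec L$
and $-\vec L$ the \emph{directions} of $L$. For
$0\leqslant i\leqslant j\leqslant\ell$, the \emph{segment} $\vec L(i,j)$ is the
arc $(v_i,e_{i+1},\ldots,v_j)$, and $\vec L[i,j]$ is its link. Concatenation of
walks is written $(\vec L.\vec R)$.

In this notation, $\ell$-links $L$ and $R$ are adjacent in $\LL_\ell(G)$ if and
only if
\begin{equation}\label{eq_adj}
L=\vec Q[0,\ell]\quad\text{and}\quad R=\vec Q[1,\ell+1]
\quad\text{for some $(\ell+1)$-arc $\vec Q$.}
\end{equation}
Reversing $\vec Q$ shows that this relation is symmetric. Edge multiplicities in
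$\LL_\ell(G)$ affect neither $\chi$ nor $\eta$, so we ignore them. If $\vec Q$ is
an $(\ell+s)$-arc, then the links $\vec Q[i,\ell+i]$ for $i=0,\ldots,s$ form a
walk in $\LL_\ell(G)$. This walk is said to be obtained by \emph{shunting}
through $\vec Q$.

\section{General structure of $\ell$-link graphs}

Two basic facts from \cite{JW} are all the structure that we need.

\begin{obs}\label{obs_loop}
Every link of positive length has two distinct directions. For every
$\ell\geqslant0$, the graph $\LL_\ell(G)$ has no loop.
\end{obs}

\begin{proof}
An arc of positive length that equals its reverse would have, at its centre,
either a loop or the same edge twice in a row. Both are excluded. Now suppose
that $L=R$ in \eqref{eq_adj}. The arcs $\vec Q(0,\ell)$ and $\vec Q(1,\ell+1)$
start at different vertices, so each is the reverse of the other. Then
$\vec Q=-\vec Q$, which we have just ruled out.
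\end{proof}

For $\ell\geqslant2$, the \emph{middle} of an $\ell$-link $L$ is the
$(\ell-2)$-link $m(L):=\vec L[1,\ell-1]$. It is the same for both directions of
$L$.

\begin{obs}\label{obs_middle}
Let $\ell\geqslant2$. Adjacent $\ell$-links have adjacent middles, and $m$ takes
at most two values on the neighbours of any $\ell$-link.
\end{obs}

\begin{proof}
In \eqref{eq_adj}, the links $m(L)=\vec Q[1,\ell-1]$ and $m(R)=\vec Q[2,\ell]$
are adjacent through $\vec Q(1,\ell)$. Also, $m(R)$ arises from $L$ by deleting
two edges at one of its two ends.
\end{proof}

\section{Chromatic number of $\ell$-link graphs}

We show that increasing $\ell$ by two saves a colour when there are at least
four, and that increasing $\ell$ by one costs at most one colour when there are
at least three.

The first inequality is \cite[Lemma 4.3]{JW}, where it comes from an inductive
analysis of a greedy algorithm. Here all recolouring is done at once, with
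disjoint palettes, in the manner of distributed colour reduction
\cite{KW,Maus}.

\begin{lem}\label{lem_two}
Let $\ell\geqslant2$ and $t\geqslant1$. If $\chi_{\ell-2}(G)\leqslant t$, then
$\chi_\ell(G)\leqslant t-\lfloor\frac{t-1}{3}\rfloor$.
\end{lem}

\begin{proof}
Take a $t$-colouring of $\LL_{\ell-2}(G)$, and give each $\ell$-link the colour
of its middle. By Observation \ref{obs_middle}, this is a proper colouring of
$\LL_\ell(G)$ with at most two colours on each neighbourhood. Choose a colour
$z$, and $\lfloor\frac{t-1}{3}\rfloor$ disjoint triples $\{a_i,b_i,c_i\}$ of
other colours. Simultaneously for all $i$, recolour each vertex of colour $c_i$
by one of $a_i,b_i$ that is absent from its neighbourhood, or by $z$ if both are
present.

The neighbours of a vertex recoloured $z$ all have colour $a_i$ or $b_i$, and
they keep it. A vertex recoloured $a_i$ or $b_i$ differs from its unchanged
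neighbours by choice. It differs from its recoloured neighbours because they had
colours $c_j$ with $j\neq i$. So the new colouring is proper, and it uses no
$c_i$.
\end{proof}

The second inequality changes the parity of $\ell$. Its proof adapts to
undirected links the colouring of line digraphs by sets of colours, due to Harner
and Entringer \cite{HE} and Poljak and R\"odl \cite{PR}.

\begin{lem}\label{lem_one}
Let $\ell\geqslant2$ and $t\geqslant3$. If $\chi_{\ell-1}(G)\leqslant t$, then
$\chi_\ell(G)\leqslant t+1$.
\end{lem}

\begin{proof}
Colour $\LL_{\ell-1}(G)$ properly from $[t]$. For each $(\ell-1)$-link $P$, of
colour $i$ say, assign the set $\{0,i\}$ to one direction of $P$ and the set
$[t]\setminus\{i\}$ to the other. Write $S(\vec P)$ for the set assigned to
$\vec P$. Then $S(\vec P)\cap S(-\vec P)=\emptyset$. On the other hand, two sets
arising from different colours $i$ and $j$ always meet, since
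\[
0\in\{0,i\}\cap\{0,j\},\qquad i\in\{0,i\}\cap([t]\setminus\{j\}),\qquad
[t]\setminus\{i,j\}\neq\emptyset.
\]

Let $L$ be an $\ell$-link. Each of its two directions $\vec L$ has a final
segment $\vec L(1,\ell)$. The links of these two segments are adjacent in
$\LL_{\ell-1}(G)$, so they have different colours. Hence we can choose a colour
$\lambda(L)\in\{0,\ldots,t\}$ that lies in $S(\vec L(1,\ell))$ for both
directions $\vec L$.

Let $L$, $R$ and $\vec Q$ be as in \eqref{eq_adj}, and put
$\vec P:=\vec Q(1,\ell)$. One direction of $L$ ends with $\vec P$, and one
direction of $R$ ends with $-\vec P$. So $\lambda(L)\in S(\vec P)$ and
$\lambda(R)\in S(-\vec P)$, whence $\lambda(L)\neq\lambda(R)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_colour}]
We have $\chi_0(G)\leqslant t$ and $t\geqslant4$. Repeated use of Lemma
\ref{lem_two} gives (1). As $t-1\geqslant3$, Lemma \ref{lem_one} then gives (2).
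\end{proof}

\noindent{\bf Remark.} The bounds of \cite[Theorem 1.1]{JW} also follow, although
we do not use them. For $\ell\geqslant2$, Observation \ref{obs_middle} gives
$\chi_\ell\leqslant\chi_{\ell-2}$, and Lemma \ref{lem_two} gives
$\chi_\ell-3\leqslant\frac23(\chi_{\ell-2}-3)$. Hence
$\chi_\ell\leqslant\min\{c,\lfloor(\frac23)^{\lfloor\ell/2\rfloor}(c-3)\rfloor+3\}$,
where $c=\chi(G)$ for even $\ell$ and $c=\chi'(G)$ for odd $\ell$. With
$\chi\leqslant\Delta+1$ and Shannon's bound $\chi'\leqslant\frac32\Delta$, this
yields $\chi_\ell\leqslant\Delta+1$ for $\ell\neq1$.

\section{Complete minors of $\ell$-link graphs}

The edges at a vertex $v$ form a clique in the line graph. The idea of Jia and
Wood is to prolong these edges to $\ell$-links running towards a cycle, and to
shunt these links to one another. Part (1) below is the one-vertex case of
\cite[Lemma 5.2]{JW}. We make all the prolongations follow a single oriented
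subgraph $U$. The pieces of the minor can then be told apart by the edges that
they use outside $U$. The same device gives part (2), which replaces the study of
connectedness and branch sets behind \cite[Theorem 1.3]{JW}. For related results
on line graphs, see Nebesk\'y \cite{Nebesky}.

\begin{lem}\label{lem_minor}
Let $\ell\geqslant1$, and let $Y$ be a connected simple subgraph of $G$ that
contains a cycle.
\begin{itemize}
\item[\bf (1)] If a vertex $v\notin V(Y)$ sends $t\geqslant1$ edges to $Y$, then
$\LL_\ell(G)$ has a $K_{t+1}$-minor.
\item[\bf (2)] $\LL_\ell(G)$ contains a subdivision of $Y$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U$ consist of a spanning tree of $Y$ and one more edge of $Y$. Orient the
cycle of $U$ cyclically, and all other edges of $U$ towards that cycle. Each
vertex of $U$ now has exactly one outgoing edge. So each $y\in V(Y)$ is the start
of a unique directed walk $\vec W_y$ of length $\ell$ in $U$, and this walk is an
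$\ell$-arc. The links $W_y$ are distinct, because the arcs $\vec W_y$ start at
distinct vertices and their reverses run against the orientation. If $U$ has an
edge from $y$ to $z$, then $W_y$ and $W_z$ are adjacent, through the directed
walk of length $\ell+1$ from $y$. Thus the links $W_y$ are the vertices of a copy
$U'$ of $U$ in $\LL_\ell(G)$.

Define the \emph{trace} of a link to be the set of its edges that are not in $U$.
Every vertex of $U'$ has empty trace.

{\bf (1)} Let $\vec e_i=(v,e_i,y_i)$, for $i\in[t]$, be the given edges. Let
$\vec A_i$ be the initial segment of length $\ell$ of $(\vec e_i.\vec W_{y_i})$.
Then $A_i$ has trace $\{e_i\}$ and is adjacent to $W_{y_i}$. For $i<j$, shunting
through the $2\ell$-arc $(-\vec A_i.\vec A_j)$ gives a walk from $A_i$ to $A_j$
whose inner vertices all have trace $\{e_i,e_j\}$. Choose a path from $A_i$ to
$A_j$ within this walk. Links with different traces are different, so the
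vertices $A_i$ and these paths form a subdivision of $K_t$ disjoint from $U'$.
Since $U'$ is connected and contains a neighbour of every $A_i$, we obtain a
$K_{t+1}$-minor.

{\bf (2)} For each edge $e\in E(Y)\setminus E(U)$, fix a direction
$\vec e=(y,e,z)$. Shunting through the $(2\ell+1)$-arc
$(-\vec W_y.\vec e.\vec W_z)$ gives a walk, and hence a path, from $W_y$ to $W_z$
whose inner vertices all have trace $\{e\}$. Adding these paths to $U'$ gives a
subdivision of $Y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_minor}]
Let $H:=\LL_\ell(G)$. Since $\eta(H)\geqslant2$, each of the three parameters
needs attention only when it is at least $3$.

Let $k:=\chi(G)\geqslant4$, and let $X$ be a minimal subgraph of $G$ with
$\chi(X)=k$. Then $X$ is simple and connected, with minimum degree at least
$k-1\geqslant3$. Let $v$ be a leaf of a spanning tree of $X$. Then $Y:=X-v$ is
connected, and it contains a cycle because its minimum degree is at least $2$. As
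$v$ sends at least $k-1$ edges to $Y$, Lemma \ref{lem_minor}(1) gives
$\eta(H)\geqslant k$. This is the only case used for Theorem \ref{thm_main}.

If $\eta(G)\geqslant3$, then some connected simple subgraph $Y$ of $G$ has
$\eta(Y)=\eta(G)$, and so contains a cycle. Lemma \ref{lem_minor}(2) gives
$\eta(H)\geqslant\eta(G)$. This also covers $\chi(G)=3$, since $G$ then has an
odd cycle.

For $d:=\dege(G)\geqslant3$ we argue as in \cite{JW}. If $\ell=1$, then the edges
at a vertex of degree at least $d$ form a clique in $H$. Otherwise, take an
$(\ell-1)$-arc $\vec P$ in a subgraph of minimum degree $d$. It extends to at
least $d-1$ arcs $(\vec e.\vec P)$ and to at least $d-1$ arcs $(\vec P.\vec f)$
of length $\ell$. Two extensions of the same kind are not reverses of each other,
as this would give a loop at $P$ in $\LL_{\ell-1}(G)$. Every $[\vec e.\vec P]$ is
adjacent to, and hence distinct from, every $[\vec P.\vec f]$. So $H$ contains
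$K_{d-1,d-1}$, and contracting $d-2$ disjoint edges of this subgraph gives a
$K_d$-minor.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_main}]
Let $H:=\LL_\ell(G)$. By (A), we may assume that $\chi(H)\geqslant5$. Theorem
\ref{thm_colour} then gives $\chi(H)\leqslant\chi(G)$, and Theorem
\ref{thm_minor} gives $\chi(G)\leqslant\eta(H)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro_JW}]
Use Theorem \ref{thm_main} for $\ell\geqslant2$, and (B) for $\ell=1$. If
$\ell=0$ and $\Delta(G)\leqslant5$, then $\chi(G)\leqslant6$ and (C) applies. The
five conditions contain no further case: (1)--(3) exclude $\ell=0$, while (4)
with $\ell=0$ forces $\Delta(G)-2<1.5^{2}$, and so $\Delta(G)\leqslant4$.
\end{proof}

\end{document}
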